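\documentclass[12pt]{amsart}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\IE}{\operatorname{IE}}

\begin{document}

\title[Uniformly Positive Mean Dimension]
      {Uniformly Positive Mean Dimension\\ of Induced Transformations}
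\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B40; Secondary 37B02, 54F45, 60B10.}
\keywords{Probability measures, uniformly positive entropy, mean dimension,
          independence sets, affine maps.}

\begin{abstract}
Let $T$ be a continuous surjection of a compact metric space $X$ and let
$\wt T$ be the induced map on the space $\cM(X)$ of Borel probability measures.
Bernardes, Darji and Vermersch showed that uniformly positive entropy passes
from either system to the other. We prove that $(X,T)$ has uniformly positive
entropy if and only if $(\cM(X),\wt T)$ has uniformly positive \emph{mean
dimension}, and that the same holds at every order. We also compare the two
systems cover by cover, with the best constant for independence densities and
the best order of magnitude for the entropy of two-set covers. Finally, we show
that every factor of $(\cM(X),\wt T)$ with positive entropy has positive mean
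dimension.
\end{abstract}

\maketitle

\section{Introduction}

Local entropy theory studies the entropy of individual open covers, and its
main tool is combinatorial independence; see the survey \cite{GL}. A parallel
theory for mean dimension, the invariant of Gromov and Lindenstrauss--Weiss
\cite{LW}, was started by Garc\'ia-Ramos and Gutman \cite{GG} and by Barak and
Lindenstrauss \cite{BL}. In general the two theories are far apart, since
finite entropy forces zero mean dimension. The purpose of this note is to show
that on spaces of probability measures they single out the same systems, the
same pairs of points and the same factors.

A {\em topological dynamical system} (TDS) is a pair $(X,T)$, where $X$ is a
nonempty compact metric space and $T : X \to X$ is continuous and onto. The
space $\cM(X)$ of Borel probability measures on $X$, with the weak$^*$
topology, carries the {\em induced} TDS given by
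$$
\wt T(\mu) := \mu \circ T^{-1}.
$$
For $1 \le n < \infty$, the measures $\frac1n\sum_{i=1}^n \delta_{x_i}$ form a
subsystem $\cM_n(X)$. We put $\cM_\infty(X) := \cM(X)$.

Bauer and Sigmund \cite{BS} observed that $\wt T$ has infinite entropy when $T$
has positive entropy, and Glasner and Weiss \cite{GW} proved that $\wt T$ has
zero entropy when $T$ does. Burguet and Shi \cite{BuSh} strengthened the first
of these results: if $T$ has positive entropy, then $\wt T$ has infinite mean
dimension. Their theorem was extended to amenable groups in \cite{SZ} and to
factor maps in \cite{LQ}. These are statements about the system as a whole.

On the local side, Blanchard \cite{B92} defined a TDS to have {\em uniformly
positive entropy} (UPE) if every cover by two non-dense open sets has positive
entropy. Covers by $k$ such sets give UPE {\em of order $k$}, a property that
becomes strictly stronger as $k$ grows \cite{HY}. Bernardes, Darji and
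Vermersch \cite{BDV} proved that $(X,T)$ has UPE if and only if
$(\cM_n(X),\wt T)$ has UPE for some, or for every, $1 \le n \le \infty$. Liu and
Wei \cite{LiuWei} gave a relative version. Li and Liu \cite{LL} then determined
all entropy tuples of $\cM(X)$ for actions of amenable groups, which yields the
equivalence between $X$ and $\cM(X)$ at every order.

Replacing entropy by mean dimension in Blanchard's definition, one obtains
{\em uniformly positive mean dimension} (UPMD) \cite{BL,GG}. Barak \cite{Barak}
proved that UPMD implies UPE. The converse fails for full shifts on finite
alphabets, but it holds for the hub-and-spoke systems built from subshifts in
\cite{BL}.

Our main result (Theorem~\ref{main}) is that, for every TDS and every $k \ge 2$,
$$
(X,T) \text{ has UPE of order } k
\iff (\cM(X),\wt T) \text{ has UPMD of order } k .
$$
In fact, the dimension of the iterates of a non-dense cover grows linearly
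along arbitrary finite sets of times. The reason is a converse to Barak's
theorem for affine maps of compact convex sets: every shrinking of a cover with
positive entropy has positive mean dimension (Theorem~\ref{affine}). The
shrinking cannot be omitted (Example~\ref{dirac}). It follows that the entropy
tuples of $\cM(X)$ are exactly its mean dimension tuples, that every factor of
$\cM(X)$ with positive entropy has positive mean dimension, and that $X$ has
completely positive entropy if and only if $\cM(X)$ has completely positive
mean dimension.

We also make the equivalence quantitative (Theorem~\ref{quant}). To describe
the case of two sets, let $\cU = (U_1,U_2)$ be an open cover of $X$ with entropy
$h$, let $0 < \eps < 1/2$, and let $\wt\cU_\eps$ be the cover of $\cM(X)$ by the
sets $\{\mu : \mu(U_a) > \eps\}$. Write $H_2$ for the binary entropy function,
continued by the value $1$ to the right of $1/2$, and put
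$\beta := -\frac12\log_2(4\eps(1-\eps))$. Then
$$
h \le h_{top}(\wt T,\wt\cU_\eps) \le h + 2H_2(h/\beta)
\quad\text{and}\quad
I(\wt T,\wt\cU_\eps) \le \frac{h}{1 - H_2(\eps)},
$$
where $I$ denotes independence density. Even among UPE subshifts, the first
upper bound is optimal up to an absolute factor, simultaneously in $h$ and
$\eps$, and the constant in the second is the best possible
(Theorem~\ref{sharp}). The second bound replaces the unspecified constant that
\cite{BDV} obtains, for $\eps = 0.1$, from a Banach space lemma of \cite{GW}.
For small $h$, the mean dimension of $\wt\cU_\eps$ is at least a constant times
$h/\log^2(1/h)$. If $\cU$ is a clopen partition, the bound improves to
$h/\log(1/h)$, which is optimal. We do not know whether the better bound holds
for all two-set covers.

Several ideas in the proofs come from earlier work. Multi-affine maps into
$\cM(X)$, combined with a Lebesgue covering lemma, are due to Burguet and Shi
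\cite{BuSh}, and cubes are also built from independence sets in \cite{BL}.
Lemma~\ref{halving} adapts the halving argument of Alon, Hanneke, Holzman and
Moran \cite{AHHM}; a variant for larger alphabets appears in \cite{HMPSW}.
Lemma~\ref{count}(a) uses Maurey's sampling method \cite{Carl,Pisier}, which was
applied to covering numbers of induced systems in \cite{XCZ}.
Lemmas~\ref{count}(b) and~\ref{code} are forms of the lower and upper bounds
for random access codes \cite{ANTV}.

\section{Preliminaries}

Logarithms are taken in base $2$. We write $\Z_+ := \{0,1,2,\dots\}$,
$[k] := \{1,\dots,k\}$ and $F_n := \{0,\dots,n-1\}$. For $k \ge 2$, a
{\em $k$-cover} of $X$ is a tuple $\cU = (U_1,\dots,U_k)$ of open sets, not
necessarily distinct, with union $X$. It is {\em non-dense} if no $U_a$ is
dense.

For a finite open cover $\cU$, let $N(\cU)$ be the least cardinality of a
subcover. The {\em order} of a cover is the largest number of its members with
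a common point, minus one, and $\cD(\cU)$ is the least order of a finite open
cover refining $\cU$. Neither $N$ nor $\cD$ decreases under refinement, and
$\log N$ is subadditive under joins. Taking preimages under a continuous
surjection preserves $N$ and does not increase $\cD$. Given a TDS $(X,T)$ and a
finite set $F \subset \Z_+$, put $\cU^F := \bigvee_{j \in F} T^{-j}\cU$ and
$$
h_{top}(T,\cU) := \lim_{n\to\infty} \frac{\log N(\cU^{F_n})}{n},
\qquad
\mdim(T,\cU) := \lim_{n\to\infty} \frac{\cD(\cU^{F_n})}{n}.
$$
The suprema over $\cU$ are the {\em topological entropy} and the {\em mean
dimension} of the system. It has {\em UPE of order $k$} (resp.\ {\em UPMD of
order $k$}) if $h_{top}(T,\cU) > 0$ (resp.\ $\mdim(T,\cU) > 0$) for every
non-dense $k$-cover $\cU$. The case $k = 2$ gives UPE and UPMD.

A finite set $J \subset \Z_+$ is an {\em independence set} for a tuple
$\bA = (A_1,\dots,A_k)$ of subsets of $X$ if
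$\bigcap_{j \in J} T^{-j}A_{\sigma(j)} \neq \varnothing$ for all
$\sigma : J \to [k]$. The largest size $\varphi(n)$ of an independence set
contained in $F_n$ is subadditive in $n$. Hence the {\em independence density}
$$
I(\bA) := \lim_{n\to\infty} \frac{\varphi(n)}{n} = \inf_{n} \frac{\varphi(n)}{n}
$$
exists. For a $k$-cover $\cU$ we put
$I(T,\cU) := I(X \setminus U_1,\dots,X \setminus U_k)$. Likewise, given
$k$-covers $\cU_j = (U_{j,1},\dots,U_{j,k})$, a set $J$ of indices is
{\em independent} if for each $\sigma : J \to [k]$ some point lies outside
$\bigcup_{j \in J} U_{j,\sigma(j)}$.

A TDS $(K,S)$ is {\em affine} if $K$ is a convex subset of a Hausdorff locally
convex space and $S$ is an affine map. The system $(\cM(X),\wt T)$ is affine.
For a $k$-cover $\cU$ of $X$ and $0 < \eps < 1/k$, the {\em induced cover}
$\wt\cU_\eps$ consists of the sets
$$
\wt U_a := \{\mu \in \cM(X) : \mu(U_a) > \eps\} \qquad (a \in [k]).
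$$
These sets are open, they cover $\cM(X)$, and their complements are convex.
Moreover, $\wt T^{-j}\wt\cU_\eps$ is the cover induced by $T^{-j}\cU$.

Define
$$
H_k(u) := u\log(k-1) - u\log u - (1-u)\log(1-u) \qquad (0 \le u \le 1 - 1/k),
$$
and $H_k(u) := \log k$ for $u > 1 - 1/k$. This function is continuous, concave
and nondecreasing, and $H_k(0) = 0$. In particular, $H_k(cu) \le cH_k(u)$ for
$c \ge 1$. A Hamming ball of radius $un$ in $[k]^n$ has at most $2^{nH_k(u)}$
elements. For probability vectors $p,q$ let
$\KL(p,q) := \sum_a p(a)\log(p(a)/q(a))$, where a number $p \in (0,1)$ stands
for the vector $(p,1-p)$. If $Z$ is binomial with parameters $t$ and $q$,
Chernoff's inequality says that $2^{-t\KL(p,q)}$ bounds $\Pr(Z \ge pt)$ when
$p \ge q$, and bounds $\Pr(Z \le pt)$ when $p \le q$. Given $k$ and
$0 < \eps < 1/k$, we always write
$$
\beta := \KL(1/k,\eps) > 0 \quad\text{and}\quad \kappa := \KL(\eps,1/k) > 0 .
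$$

We shall use Lebesgue's covering lemma \cite[Lemma~3.2]{LW}: if no member of a
finite open cover of an $r$-dimensional cube meets two opposite faces, then the
cover has order at least $r$. To pass from mean dimension back to entropy we
use the following result of Barak \cite[Theorem~1.3]{Barak}.

\medskip
\noindent{\bf Theorem 0.} {\it There is an absolute constant $C$ such that the
join $\cW$ of any $n$ $k$-covers of a compact metric space satisfies
$\cD(\cW)^3 \le Ck^4n^2\log N(\cW)$. In particular, in any TDS,
$h_{top}(T,\cU) = 0$ implies $\mdim(T,\cU) = 0$.}

\section{Proof of the Main Result}

The first three lemmas involve no dynamics.

\begin{lemma}\label{cube}
Let $K$ be a compact convex set and let $\cV_j = (V_{j,1},\dots,V_{j,k})$,
$j \in [r]$, be $k$-covers of $K$. Suppose that there are convex sets
$C_{j,a} \subset K \setminus V_{j,a}$ such that
$\bigcap_{j=1}^r C_{j,\sigma(j)} \neq \varnothing$ for every $\sigma \in [k]^r$.
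Then $\cD(\cV_1 \vee \dots \vee \cV_r) \ge r$.
\end{lemma}

\begin{proof}
Pick $z_\sigma \in \bigcap_j C_{j,\sigma(j)}$ for each $\sigma$. The functions
$\lambda_a(s) := \max\{0,1-|s-a|\}$, $a \in [k]$, have sum $1$ on the real
interval $[1,k]$. Hence
$$
\Psi(s_1,\dots,s_r) :=
  \sum_{\sigma \in [k]^r} \Big(\prod_{j=1}^r \lambda_{\sigma(j)}(s_j)\Big) z_\sigma
$$
defines a continuous map from the cube $[1,k]^r$ to $K$. If $s_j = a \in [k]$,
then only the terms with $\sigma(j) = a$ contribute, and so
\begin{equation}\label{face}
s_j = a \ \Longrightarrow\ \Psi(s) \in C_{j,a}.
\end{equation}

Let $\cW$ be a finite open cover refining $\cV_1 \vee \dots \vee \cV_r$. The
connected components of the sets $\Psi^{-1}(W)$, $W \in \cW$, are open in the
cube. Finitely many of them cover it, and this cover has order at most that of
$\cW$. Suppose that a component $O$ of $\Psi^{-1}(W)$ meets both faces $s_j = 1$
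and $s_j = k$. Being connected, $O$ meets the hyperplane $s_j = a$ for every
$a \in [k]$. By \eqref{face}, $W$ meets every $C_{j,a}$, so it is contained in no
member of $\cV_j$. This is impossible. By Lebesgue's lemma, $\cW$ has order at
least $r$.
\end{proof}

\begin{lemma}\label{halving}
Let $\cU_1,\dots,\cU_n$ be $k$-covers of $X$ and let $d$ be the largest size of
an independent subset of $[n]$. Then
$$
\log N(\cU_1 \vee \dots \vee \cU_n) \le nH_k\big(kH_2(d/n)\big).
$$
\end{lemma}

\begin{proof}
Put $A_{j,a} := X \setminus U_{j,a}$. For $Y \subset X$ and $1 \le j \le n+1$, let
$\Phi_j(Y)$ be the number of sets $J \subset \{j,\dots,n\}$ such that
$Y \cap \bigcap_{i \in J} A_{i,\sigma(i)} \neq \varnothing$ for all
$\sigma : J \to [k]$. The empty set is counted exactly when
$Y \neq \varnothing$. We have $\Phi_{j+1}(Y) \le \Phi_j(Y)$ and
$\Phi_1(X) \le 2^{nH_2(d/n)}$.

If $J \subset \{j+1,\dots,n\}$ is counted for one of the sets $Y \cap A_{j,a}$,
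then it is counted for $Y$. If it is counted for all $k$ of them, then
$J \cup \{j\}$ is also counted for $Y$. Therefore
$$
\sum_{a=1}^k \Phi_{j+1}(Y \cap A_{j,a})
 \le (k-1)\Phi_{j+1}(Y) + \big(\Phi_j(Y) - \Phi_{j+1}(Y)\big)
 \le (k-1)\Phi_j(Y).
$$
So there is a least letter $a = g(j,Y)$ with
$\Phi_{j+1}(Y \cap A_{j,a}) \le (1-1/k)\Phi_j(Y)$.

Given $x \in X$, put $Y_1 := X$ and proceed through $j = 1,\dots,n$, writing
$a_j := g(j,Y_j)$. If $x \in U_{j,a_j}$, put $w_j := a_j$ and $Y_{j+1} := Y_j$.
Otherwise call $j$ exceptional, choose $w_j$ with $x \in U_{j,w_j}$, and put
$Y_{j+1} := Y_j \cap A_{j,a_j}$. Every $Y_j$ contains $x$. Thus the number $\ell$
of exceptional indices satisfies
$$
1 = \Phi_{n+1}(Y_{n+1}) \le (1-1/k)^\ell\,\Phi_1(X),
$$
which gives $\ell \le k\ln\Phi_1(X) \le knH_2(d/n)$.

The word $(w_j - a_j \bmod k)_{j \in [n]}$ is nonzero precisely at the
exceptional indices, and it determines $Y_j$, $a_j$ and $w_j$ recursively. Hence
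the number of words $w$ obtained as $x$ varies is at most the size of a Hamming
ball of radius $knH_2(d/n)$. The corresponding sets $\bigcap_j U_{j,w_j}$
cover $X$.
\end{proof}

Applying Lemma~\ref{halving} to the covers $T^{-j}\cU$, $j \in F_n$, we obtain
\begin{equation}\label{hI}
h_{top}(T,\cU) \le H_k\big(kH_2(I(T,\cU))\big)
\end{equation}
for every $k$-cover of every TDS.

\begin{lemma}\label{count}
Let $\cU_1,\dots,\cU_n$ be $k$-covers of $X$, let
$N := N(\cU_1 \vee \dots \vee \cU_n)$, and let $\wt\cU_1,\dots,\wt\cU_n$ be the
covers that they induce for a given $0 < \eps < 1/k$.
\begin{itemize}
\item[\rm (a)] For every integer $t \ge 1$,
$$
\log N(\wt\cU_1 \vee \dots \vee \wt\cU_n)
  \le t\log N + nH_k\big((k-1)2^{-\beta t}\big).
$$
\item[\rm (b)] If $[n]$ is independent for $\wt\cU_1,\dots,\wt\cU_n$, then
$\log N \ge \kappa n$.
\end{itemize}
\end{lemma}

\begin{proof}
A minimal subcover yields a Borel map $\tau : X \to [k]^n$ that takes at most
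$N$ values and satisfies $x \in U_{j,\tau_j(x)}$ for all $x$ and $j$.

(a) Fix $\mu \in \cM(X)$. Call a letter $a$ {\em bad at $j$} if
$\mu(U_{j,a}) \le \eps$. At most $k-1$ letters are bad at $j$. Choose
$x_1,\dots,x_t$ independently with law $\mu$, and let $w_j$ be the least of the
most frequent letters among $\tau_j(x_1),\dots,\tau_j(x_t)$. The word $w$ belongs
to a set of at most $N^t$ words that does not depend on $\mu$.

If $w_j = a$, then $a$ occurs at least $t/k$ times. When $a$ is bad at $j$,
this has probability at most $2^{-\beta t}$ by Chernoff's inequality. Taking
expectations, we find an outcome in which $w$ has at most $(k-1)2^{-\beta t}n$
bad letters. Replacing them by letters that are not bad gives a word $w'$ with
$\mu \in \bigcap_j \wt U_{j,w'_j}$. The bound for Hamming balls now proves (a).

(b) For each $\sigma \in [k]^n$ there is $\mu_\sigma$ with
$\mu_\sigma(U_{j,\sigma(j)}) \le \eps$ for all $j$. Then
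$$
\int_X \big|\{j : \tau_j(x) = \sigma(j)\}\big|\,d\mu_\sigma(x) \le \eps n,
$$
so some value of $\tau$ agrees with $\sigma$ in at most $\eps n$ places. By
Chernoff's inequality, a fixed word has this property for a proportion at most
$2^{-\kappa n}$ of all $\sigma$. Hence $N2^{-\kappa n} \ge 1$.
\end{proof}

\begin{theorem}\label{quant}
Let $(X,T)$ be a TDS, let $\cU$ be a $k$-cover of $X$, let $0 < \eps < 1/k$, and
put $h := h_{top}(T,\cU)$ and $D := \mdim(\wt T,\wt\cU_\eps)$. Then:
\begin{itemize}
\item[\rm (a)] $h \le h_{top}(\wt T,\wt\cU_\eps) \le h + kH_k(h/\beta)$.
\item[\rm (b)] $I(T,\cU) \le I(\wt T,\wt\cU_\eps) \le h/\kappa$.
\item[\rm (c)] $I(\wt T,\wt\cU_\eps) \le D$ and $h \le H_k(kH_2(D))$. If $k = 2$
and $U_1 \cap U_2 = \varnothing$, then $h \le H_2(D)$.
\end{itemize}
In particular, the numbers $h$, $I(T,\cU)$, $h_{top}(\wt T,\wt\cU_\eps)$ and $D$
are either all zero or all positive.
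\end{theorem}

\begin{proof}
Since $\delta_x \in \wt U_a$ if and only if $x \in U_a$, the first inequalities
in (a) and (b) hold. By Lemma~\ref{count}(a),
$$
h_{top}(\wt T,\wt\cU_\eps) \le th + H_k\big((k-1)2^{-\beta t}\big)
\qquad (t = 1,2,\dots).
$$
Put $u := h/\beta$. If $u = 0$, let $t \to \infty$. If $u \ge 1 - 1/k$, then (a)
follows from the trivial bound $\log k$. Otherwise take
$t := \lceil \beta^{-1}\log(1/u) \rceil$. The first term is then at most
$h + u\log(1/u) \le h + H_k(u)$, and the second is at most
$H_k((k-1)u) \le (k-1)H_k(u)$. This proves (a).

Let $J \subset F_n$ be a nonempty independence set for the convex sets
$\cM(X) \setminus \wt U_a$, $a \in [k]$. Lemmas~\ref{count}(b) and~\ref{cube} give
$$
\log N(\cU^{F_n}) \ge \log N(\cU^J) \ge \kappa|J|
\quad\text{and}\quad
\cD\big((\wt\cU_\eps)^{F_n}\big) \ge \cD\big((\wt\cU_\eps)^{J}\big) \ge |J|.
$$
This proves (b) and the first inequality in (c). The second follows from
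\eqref{hI}. For a partition into two sets, the Sauer--Shelah lemma gives
$N(\cU^{F_n}) \le \sum_{i \le d}\binom ni$, where $d$ is the largest size of an
independence set for $(U_1,U_2)$ in $F_n$. Hence
$h \le H_2(I(T,\cU)) \le H_2(D)$. The last assertion follows from (a)--(c),
\eqref{hI} and Theorem~0.
\end{proof}

The next lemma is known (see \cite{HY,KL}). We include its short proof.

\begin{lemma}\label{density}
Let $\bA$ be a $k$-tuple of subsets of a TDS $(X,T)$.
\begin{itemize}
\item[\rm (a)] Every finite set $F \subset \Z_+$ contains an independence set for
$\bA$ of size at least $I(\bA)|F|$.
\item[\rm (b)] If $\bB$ is a $k$-tuple of subsets of another TDS, then in the
product system
$I(A_1 \times B_1,\dots,A_k \times B_k) \ge I(\bA)I(\bB)$.
\item[\rm (c)] $(X,T)$ has UPE of order $k$ if and only if every $k$-tuple of
nonempty open sets has positive independence density.
\end{itemize}
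\end{lemma}

\begin{proof}
(a) Assume $F \neq \varnothing$ and take an independence set $J \subset F_n$ with
$|J| \ge I(\bA)n$. For $t \in F_n$, the set $J_t := \{j \in F : j + t \in J\}$ is an
independence set, and $\sum_{t \in F_n}|J_t| \ge |F|(|J| - \max F)$. So
$|J_t| \ge |F|(I(\bA) - n^{-1}\max F)$ for some $t$. Now let $n \to \infty$.

(b) Apply (a) to $\bB$, taking as $F$ a largest independence set for $\bA$ in
$F_n$.

(c) The complements of the members of a non-dense cover have nonempty
interiors, so the condition is sufficient by Theorem~\ref{quant}(b).
Conversely, assume UPE of order $k$ and let $O_1,\dots,O_k$ be nonempty open
sets. Suppose first that we can pick points $x_a \in O_a$ that are not all
equal. They have closed neighborhoods $A_a \subset O_a$ with empty common
intersection. The sets $X \setminus A_a$ form a non-dense $k$-cover, and
\eqref{hI} gives $I(O_1,\dots,O_k) \ge I(A_1,\dots,A_k) > 0$. In the remaining
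case all the $O_a$ equal one singleton $\{x\}$. If $X = \{x\}$, the density is
$1$. Otherwise the first case applies to $(\{x\},X,\dots,X)$, whose independence
sets are also independence sets for $(O_1,\dots,O_k)$.
\end{proof}

We now turn to covers whose complements need not be convex. The reduction to
convex pieces is the splitting argument by which Blanchard \cite{B93} finds
entropy pairs.

\begin{theorem}\label{affine}
Let $(K,S)$ be an affine TDS and let $\cV,\cV'$ be $k$-covers of $K$ with
$\ov{V_a} \subset V'_a$ for all $a \in [k]$. If $h_{top}(S,\cV') > 0$, then there is
$c > 0$ such that $\cD(\cV^F) \ge c|F|$ for every nonempty finite set
$F \subset \Z_+$. In particular, $\mdim(S,\cV) > 0$.
\end{theorem}

\begin{proof}
Each compact set $K \setminus V'_a$ is nonempty, because $h_{top}(S,\cV') > 0$. By
local convexity, it is covered by a finite family $\cC_a$ of closed convex
subsets of $K$ disjoint from $V_a$. For every
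$\bC = (C_1,\dots,C_k) \in \cC_1 \times \dots \times \cC_k$, the tuple
$\cW_\bC := (K \setminus C_1,\dots,K \setminus C_k)$ is a $k$-cover, since
$K \setminus C_a \supset V_a$.

The join of all the covers $\cW_\bC$ refines $\cV'$. Indeed, a set contained in
no $V'_a$ meets some $C_a \in \cC_a$ for each $a$, and so it is contained in no
member of the corresponding $\cW_\bC$. Consequently,
$$
\sum_{\bC} h_{top}(S,\cW_\bC) \ge h_{top}(S,\cV') > 0 .
$$
By \eqref{hI}, $c := I(\bC) > 0$ for some $\bC$. By Lemma~\ref{density}(a), $F$
contains an independence set $J$ for $\bC$ with $|J| \ge c|F|$. Apply
Lemma~\ref{cube} to the covers $S^{-j}\cV$ and the convex sets $S^{-j}C_a$,
$j \in J$. We get $\cD(\cV^F) \ge \cD(\cV^J) \ge |J|$.
\end{proof}

For $k = 2$, the equivalence of the first three assertions below is the main
theorem of \cite{BDV}, and our proof of (i) $\Rightarrow$ (iii) follows that
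paper.

\begin{theorem}\label{main}
Let $(X,T)$ be a TDS and let $k \ge 2$. The following are equivalent:
\begin{itemize}
\item[\rm (i)] $(X,T)$ has UPE of order $k$;
\item[\rm (ii)] at least one of the systems $(\cM_n(X),\wt T)$,
$1 \le n \le \infty$, has UPE of order $k$;
\item[\rm (iii)] all of these systems have UPE of order $k$;
\item[\rm (iv)] $(\cM(X),\wt T)$ has UPMD of order $k$;
\item[\rm (v)] for every non-dense $k$-cover $\cV$ of $\cM(X)$ there is $c > 0$ such
that $\cD(\cV^F) \ge c|F|$ for all nonempty finite sets $F \subset \Z_+$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (iii): The map
$R_m(x_1,\dots,x_m) := \frac1m\sum_{i=1}^m\delta_{x_i}$ is a factor map from the
product system $X^m$ onto $\cM_m(X)$. Let $W_1,\dots,W_k$ be nonempty open subsets
of $\cM_n(X)$. If $n < \infty$, put $m := n$. If $n = \infty$, choose $m$ so that
$\cM_m(X)$ meets every $W_a$. This is possible because $\bigcup_{m<\infty}\cM_m(X)$
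is dense and $\cM_m(X) \subset \cM_{mm'}(X)$. Each $R_m^{-1}(W_a)$ contains a
product $O_{a,1} \times \dots \times O_{a,m}$ of nonempty open sets. By
Lemma~\ref{density}(b) and (c),
$$
I(W_1,\dots,W_k) \ge \prod_{i=1}^m I(O_{1,i},\dots,O_{k,i}) > 0 .
$$
Hence $\cM_n(X)$ has UPE of order $k$, again by Lemma~\ref{density}(c).

(iii) $\Rightarrow$ (v): For each $a$, choose a closed set $B_a \subset \cM(X)$ with
nonempty interior that is disjoint from $\ov{V_a}$. The sets
$V'_a := \cM(X) \setminus B_a$ form a non-dense $k$-cover, which has positive
entropy. Now apply Theorem~\ref{affine}.

(v) $\Rightarrow$ (iv): Take $F = F_n$.

(iv) $\Rightarrow$ (ii): By Theorem~0, (ii) holds with $n = \infty$.

(ii) $\Rightarrow$ (i): Suppose that $\cM_n(X)$ has UPE of order $k$. Let $\cU$ be a
non-dense $k$-cover of $X$ and fix $0 < \eps < 1/k$. The open set
$\{\mu : \mu(\ov{U_a}) < \eps\}$ misses $\wt U_a$ and contains a Dirac measure.
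Thus $\wt\cU_\eps$ restricts to a non-dense $k$-cover of $\cM_n(X)$, and so
$h_{top}(\wt T,\wt\cU_\eps) > 0$. By Theorem~\ref{quant}(a),
$h_{top}(T,\cU) > 0$.
\end{proof}

In (iv) one cannot replace $\cM(X)$ by $\cM_n(X)$ with $n < \infty$. Indeed, if $X$
is a subshift, then $\cM_n(X)$ is totally disconnected and has zero mean
dimension.

\section{Tuples and Factors}

A nonconstant tuple $(x_1,\dots,x_k)$ of points is an {\em entropy tuple}
(resp.\ a {\em mean dimension tuple}) if every $k$-cover $\cV$ with
$x_a \notin \ov{V_a}$ for all $a$ has positive entropy (resp.\ positive mean
dimension).

\begin{corollary}\label{factors}
Let $(K,S)$ be an affine TDS, for instance $(\cM(X),\wt T)$.
\begin{itemize}
\item[\rm (a)] The entropy tuples and the mean dimension tuples of $(K,S)$
coincide.
\item[\rm (b)] A factor of $(K,S)$ has positive entropy if and only if it has
positive mean dimension.
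\end{itemize}
\end{corollary}

\begin{proof}
In both parts, Theorem~0 gives one direction.

(a) Let $(z_1,\dots,z_k)$ be an entropy tuple and let $\cV$ be a $k$-cover with
$z_a \notin \ov{V_a}$. Apply Theorem~\ref{affine}, taking as $V'_a$ the complement
of a closed neighborhood of $z_a$ that misses $\ov{V_a}$.

(b) Let $\pi : (K,S) \to (Y,R)$ be a factor map and let $\cW'$ be a $k$-cover of
$Y$ with positive entropy. Choose a $k$-cover $\cW$ with $\ov{W_a} \subset W'_a$.
Theorem~\ref{affine} applies to $\pi^{-1}\cW$ and $\pi^{-1}\cW'$, and hence
$\mdim(R,\cW) \ge \mdim(S,\pi^{-1}\cW) > 0$.
\end{proof}

Let $\IE_k(X)$ be the set of tuples $(x_1,\dots,x_k)$ such that
$I(O_1,\dots,O_k) > 0$ for all neighborhoods $O_a$ of $x_a$. We recall the
following facts from \cite[Proposition~3.9, Theorems~3.15 and~3.16]{KL}. The set
$\IE_k(X)$ is closed and invariant, and its nonconstant elements are the entropy
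tuples. A factor map $X \to Y$ sends $\IE_k(X)$ onto $\IE_k(Y)$, and
$\IE_k(X \times Y) = \IE_k(X) \times \IE_k(Y)$ for any two systems. Finally, $X$ has
zero entropy if and only if $\IE_2(X)$ lies in the diagonal.

When $T$ is a homeomorphism, Li and Liu \cite[Theorem~1.1]{LL} showed that
$\IE_k(\cM(X))$ consists of the tuples of marginals of probability measures on
$\IE_k(X)$. By Corollary~\ref{factors}(a), the nonconstant tuples of this form
are exactly the mean dimension $k$-tuples of $\cM(X)$.

A TDS has {\em completely positive entropy} (CPE), resp.\ {\em completely
positive mean dimension} (CPMD), if each factor with more than one point has
positive entropy, resp.\ positive mean dimension.

\begin{corollary}\label{cpe}
A TDS $(X,T)$ has CPE if and only if $(\cM(X),\wt T)$ has CPMD.
\end{corollary}

\begin{proof}
By Corollary~\ref{factors}(b), CPMD and CPE are equivalent for $\cM(X)$. If $Y$
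is a nontrivial factor of $X$ with zero entropy, then $\cM(Y)$ is a nontrivial
factor of $\cM(X)$, and it has zero entropy by \cite{GW}.

Conversely, suppose that $X$ has CPE and more than one point. The quotient of
$X$ by a closed invariant equivalence relation containing $\IE_2(X)$ has zero
entropy, so the only such relation is $X \times X$. Put
$X_0 := \{x : (x,x) \in \IE_2(X)\}$. The union of $X_0 \times X_0$ and the diagonal
is a relation of this kind. Therefore $X_0 = X$.

Let $\pi$ be a factor map from $\cM(X)$ onto a system of zero entropy. Fix
$m \ge 2$ and put $\rho := \pi \circ R_m$. The set
$$
E := \{(x,x') : \rho(x,z) = \rho(x',z) \text{ for all } z \in X^{m-1}\}
$$
is a closed equivalence relation, and it is invariant because $T$ is onto. If
$(x,x') \in \IE_2(X)$, then $((x,z),(x',z)) \in \IE_2(X^m)$ for all $z$, since
$X_0 = X$. As $\rho$ maps onto a system of zero entropy, $(x,x') \in E$. Thus
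$E = X \times X$. Since $\rho$ is symmetric in its variables, it is constant. So
$\pi$ is constant on each $\cM_m(X)$. These sets all contain $\cM_1(X)$ and their
union is dense. Hence $\pi$ is constant.
\end{proof}

\section{Optimality}

The examples rest on the following lemma, whose proof is the soft covering
argument of information theory, going back to Wyner \cite{Wyner}.

\begin{lemma}\label{code}
Let $0 < \eps' < \eps < 1/k$. For $a \in [k]$, let $p_a$ be the probability vector
with $p_a(a) = \eps'$ and $p_a(b) = (1-\eps')/(k-1)$ for $b \neq a$. Let $q$ be a
strictly positive probability vector on $[k]$ and let $0 < r < R$. Call
$\sigma \in [k]^m$ {\em admissible} if $\sum_j \KL(p_{\sigma(j)},q) \le rm$.

For all large $m$ there is a nonempty set $\cC \subset [k]^m$ with
$|\cC| \le 2^{mR}$ such that, for every admissible $\sigma$, some probability
measure $\nu_\sigma$ on $\cC$ satisfies
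$$
\nu_\sigma\{w : w_j = \sigma(j)\} \le \eps \qquad (j \in [m]).
$$
\end{lemma}

\begin{proof}
Fix $r < R' < R$ and $0 < \eta < 1/2$ with $\eps' + \eta \le (1-2\eta)\eps$. Put
$B := 2^{mR'}$, $M := \lfloor 2^{mR} \rfloor$ and $Q := q^{\otimes m}$. For admissible
$\sigma$, let $P_\sigma := \bigotimes_j p_{\sigma(j)}$. Under $P_\sigma$, the function
$\log(P_\sigma/Q)$ is a sum of $m$ independent uniformly bounded variables, and
its mean is at most $rm$. By Chebyshev's inequality, the set
$G_\sigma := \{w : P_\sigma(w) \le BQ(w)\}$ has $P_\sigma(G_\sigma) \ge 1 - \eta$ for
large $m$, uniformly in $\sigma$. Define
$$
f_\sigma := \mathbf 1_{G_\sigma} P_\sigma/Q
\quad\text{and}\quad
f_{\sigma,j} := f_\sigma \mathbf 1_{\{w_j = \sigma(j)\}} .
$$
These functions take values in $[0,B]$. Under $Q$, the mean of $f_\sigma$ lies in
$[1-\eta,1]$ and the mean of $f_{\sigma,j}$ is at most $\eps'$. In particular,
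their variances are at most $B$.

Choose words $w^1,\dots,w^M$ independently with law $Q$. By Bernstein's
inequality, the average of any one of these functions over the chosen words
differs from its mean by more than $\eta$ with probability at most
$2\exp(-\eta^2M/(3B))$. There are at most $(m+1)k^m$ functions, and $M/B$ grows
exponentially in $m$. So for large $m$ some choice has no such deviation. Let
$\cC := \{w^1,\dots,w^M\}$ and let $\nu_\sigma$ be proportional to
$\sum_i f_\sigma(w^i)\delta_{w^i}$. Then
$\nu_\sigma\{w : w_j = \sigma(j)\} \le (\eps'+\eta)/(1-2\eta) \le \eps$.
\end{proof}

\begin{theorem}\label{sharp}
Let $k \ge 2$, $0 < \eps < 1/k$ and $0 < s \le 1$. For each item below there is a
subshift $(X,T)$ of $[k]^\Z$, with UPE of all orders, for which the sets
$U_a := \{x \in X : x_0 = a\}$ form a non-dense $k$-cover $\cU$ with the stated
property. Here $h$ and $D$ are as in Theorem~\ref{quant}.
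\begin{itemize}
\item[\rm (a)] For $k = 2$: $s/2 \le h \le s$ and
$h_{top}(\wt T,\wt\cU_\eps) \ge \frac1{11}\big(h + 2H_2(h/\beta)\big)$.
\item[\rm (b)] For any $k$: $I(\wt T,\wt\cU_\eps) = 1$ and $h \le \kappa + s$.
\item[\rm (c)] For $k = 2$: $0 < h \le s$ and $h \ge \frac18H_2(D)$.
\end{itemize}
\end{theorem}

\begin{proof}
Given $m \ge k$ and a nonempty set $\cC \subset [k]^m$, add to $\cC$ one word of
length $m+1$ that uses every letter. Let $X$ consist of all shifts of
bi-infinite concatenations of these words. Then $\cU$ is non-dense and
\begin{equation}\label{hC}
\frac{\log|\cC|}{m} \le h \le \frac{\log(|\cC|+1)}{m}.
\end{equation}
Every word occurring in $X$ extends to a concatenation by adding at most $m$
letters on each side, and every gap of length at least $m^2$ can be filled by a
concatenation. So, for any tuple of nonempty cylinders, all finite subsets of
some infinite arithmetic progression are independence sets. Thus $X$ has UPE of
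all orders.

Suppose that $\cC$ contains a set given by Lemma~\ref{code}, and let
$\sigma : F_{\ell m} \to [k]$ be a concatenation of admissible words
$\sigma^1,\dots,\sigma^\ell$. Extend each word of $\cC^\ell$, placed on $F_{\ell m}$, to
a point of $X$. Then $\nu_{\sigma^1} \otimes \dots \otimes \nu_{\sigma^\ell}$ gives a
measure $\mu_\sigma \in \cM(X)$ with
\begin{equation}\label{avoid}
\wt T^j\mu_\sigma \notin \wt U_{\sigma(j)} \qquad (j \in F_{\ell m}).
\end{equation}

(a) Put $\gamma(\eps) := (1-2\eps)\log((1-\eps)/\eps)$ and $v := 1 - 2\eps$. Then
$$
\gamma(\eps)\ln 2 = \sum_{i \ge 1}\frac{2v^{2i}}{2i-1}
 < \sum_{i \ge 1}\frac{2v^{2i}}{i} = 4\beta\ln 2 .
$$
Choose $\eps' < \eps$ with $\gamma(\eps') < 4\beta$, and put
$\alpha := \min\{1/2,s/(4\beta)\}$. Apply Lemma~\ref{code} with $q := p_1$,
$r := \alpha\gamma(\eps') < s$ and $\max\{r,s/2\} < R < s$. Enlarge $\cC$ to exactly
$\lfloor 2^{mR} \rfloor$ words. By \eqref{hC}, $s/2 \le h \le s$ for large $m$.

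Since $\KL(p_2,p_1) = \gamma(\eps')$, every word with exactly
$\lfloor \alpha m \rfloor$ letters $2$ is admissible. By \eqref{avoid}, the measures
attached to two different concatenations cannot lie in the same member of
$(\wt\cU_\eps)^{F_{\ell m}}$. Therefore
$$
h_{top}(\wt T,\wt\cU_\eps) \ge \frac1m\log\binom{m}{\lfloor \alpha m \rfloor}.
$$
As $m \to \infty$, the right side tends to
$H_2(s/(4\beta)) \ge \frac14H_2(s/\beta)$. So for large $m$ it is at least
$\frac15H_2(h/\beta)$. Together with $h_{top}(\wt T,\wt\cU_\eps) \ge h$, this
proves (a).

(b) Choose $\eps' < \eps$ with $r := \KL(\eps',1/k) < \kappa + s$. Let $q$ be uniform
and let $r < R < \kappa + s$. Then $\KL(p_a,q) = r$ for all $a$, so every word is
admissible. By \eqref{avoid}, $I(\wt T,\wt\cU_\eps) = 1$. By \eqref{hC},
$h \le \kappa + s$ for large $m$.

(c) Here we use a different subshift. For $L \ge 4$, let $X \subset \{1,2\}^\Z$
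consist of the sequences in which any two letters $2$ are at distance at least
$L$. Filling gaps with the letter $1$ shows that $X$ has UPE of all orders.
Blocks of length $2L$ with a single $2$, placed in the first half, can be
concatenated freely. Hence $h \ge (\log L)/(2L)$.

Let $\psi : [0,1] \to [0,1]$ be continuous, equal to $0$ on $[0,1/2]$ and to $1$ on
$[1-\eps,1]$. Define $f : \cM(X) \to [0,1]^{F_n}$ by
$f_j(\mu) := \psi(\mu(T^{-j}U_2))$. If $f_j(\mu) > 0$, then $\wt T^j\mu \in \wt U_2$,
and if $f_j(\mu) < 1$, then $\wt T^j\mu \in \wt U_1$. So $(\wt\cU_\eps)^{F_n}$ is
refined by the preimage under $f$ of an open cover of the cube. Since
$\sum_{j \in F_n}\mu(T^{-j}U_2) \le n/L + 1$, the image of $f$ lies in a union of
faces of dimension at most $2(n/L+1)$. Every open cover of this polyhedron has a
finite open refinement of order at most $2(n/L+1)$, and it follows that
$D \le 2/L$. Thus
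$$
H_2(D) \le \frac2L\log\frac{eL}{2} \le \frac{4\log L}{L} \le 8h .
$$
Finally, $h \le H_2(2/L) \le s$ for large $L$, by Theorem~\ref{quant}(c).
\end{proof}

We close by showing that an arbitrary cover of $\cM(X)$ with positive entropy
need not have positive mean dimension, even when $X$ has UPE of all orders. So
one cannot take $\cV = \cV'$ in Theorem~\ref{affine}.

\begin{example}\label{dirac}
Let $T$ be the shift on $X := \{1,2\}^\Z$ and let
$V_a := \cM(X) \setminus \{\delta_x : x_0 = a\}$ for $a = 1,2$. On the Dirac measures,
the cover $\cV = (V_1,V_2)$ is the partition by the zeroth symbol, so
$h_{top}(\wt T,\cV) = 1$. For $w \in \{1,2\}^{F_n}$, let $O_w$ be the set of measures
giving mass greater than $1/2$ to the cylinder defined by $w$. The open sets
$O_w$ are pairwise disjoint. Together with $\cM(X) \setminus \cM_1(X)$, they form a
cover of order at most $1$ that refines $\cV^{F_n}$. Hence
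$\mdim(\wt T,\cV) = 0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AHHM} N. Alon, S. Hanneke, R. Holzman and S. Moran,
{\it A theory of PAC learnability of partial concept classes},
Proc. 62nd IEEE Symposium on Foundations of Computer Science (2021), 658--671.

\bibitem{ANTV} A. Ambainis, A. Nayak, A. Ta-Shma and U. Vazirani,
{\it Dense quantum coding and quantum finite automata},
J. ACM {\bf 49} (2002), 496--511.

\bibitem{Barak} T. Barak,
{\it An entropy bound for mean dimension of open covers}, arXiv:2610.08625.

\bibitem{BL} T. Barak and E. Lindenstrauss,
{\it Uniformly positive mean dimension}, arXiv:2607.01501.

\bibitem{BS} W. Bauer and K. Sigmund,
{\it Topological dynamics of transformations induced on the space of probability
measures}, Monatsh. Math. {\bf 79} (1975), 81--92.

\bibitem{BDV} N. C. Bernardes Jr., U. B. Darji and R. M. Vermersch,
{\it Uniformly positive entropy of induced transformations},
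Ergodic Theory Dynam. Systems {\bf 42} (2022); arXiv:2005.13940.

\bibitem{B92} F. Blanchard,
{\it Fully positive topological entropy and topological mixing},
Contemp. Math. {\bf 135} (1992), 95--105.

\bibitem{B93} F. Blanchard,
{\it A disjointness theorem involving topological entropy},
Bull. Soc. Math. France {\bf 121} (1993), 465--478.

\bibitem{BuSh} D. Burguet and R. Shi,
{\it Topological mean dimension of induced systems}, arXiv:2206.10508.

\bibitem{Carl} B. Carl,
{\it Inequalities of Bernstein--Jackson-type and the degree of compactness of
operators in Banach spaces}, Ann. Inst. Fourier {\bf 35} (1985), 79--118.

\bibitem{GG} F. Garc\'ia-Ramos and Y. Gutman,
{\it Local mean dimension theory for sofic group actions}, arXiv:2401.08440.

\bibitem{GL} F. Garc\'ia-Ramos and H. Li,
{\it Local entropy theory and applications}, arXiv:2401.10012.

\bibitem{GW} E. Glasner and B. Weiss,
{\it Quasi-factors of zero-entropy systems},
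J. Amer. Math. Soc. {\bf 8} (1995), 665--686.

\bibitem{HMPSW} S. Hanneke, F. Mansouri, A. F. Pour, A. Shaeiri and K. Wang,
{\it PAC learning with multiple correct answers}, arXiv:2611.05133.

\bibitem{HY} W. Huang and X. Ye,
{\it A local variational relation and applications},
Israel J. Math. {\bf 151} (2006), 237--279.

\bibitem{KL} D. Kerr and H. Li,
{\it Independence in topological and $C^*$-dynamics},
Math. Ann. {\bf 338} (2007), 869--926.

\bibitem{LL} H. Li and K. Liu,
{\it Local entropy theory, combinatorics, and local theory of Banach spaces},
arXiv:2507.03338.

\bibitem{LW} E. Lindenstrauss and B. Weiss,
{\it Mean topological dimension}, Israel J. Math. {\bf 115} (2000), 1--24.

\bibitem{LQ} K. Liu and Y. Qiao,
{\it Relative topological entropy and relative mean dimension of induced
factors}, arXiv:2511.18040.

\bibitem{LiuWei} K. Liu and R. Wei,
{\it Relative uniformly positive entropy of induced amenable group actions},
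arXiv:2206.05084.

\bibitem{Pisier} G. Pisier,
{\it Remarques sur un r\'esultat non publi\'e de B. Maurey},
S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. V, \'Ecole Polytechnique,
Palaiseau.

\bibitem{SZ} R. Shi and G. Zhang,
{\it Mean topological dimension of induced amenable group actions},
preprint, 2023.

\bibitem{Wyner} A. D. Wyner,
{\it The common information of two dependent random variables},
IEEE Trans. Inform. Theory {\bf 21} (1975), 163--179.

\bibitem{XCZ} Y. Xie, E. Chen and X. Zhou,
{\it Entropy scales in topological dynamical systems}, arXiv:2608.10460.

\end{thebibliography}

\end{document}
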